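# A Global Fluctuation Theorem and a Dynamical Phase Transition for Heat Fluxes in the φ⁴ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of harmonically coupled oscillators with on-site potentials of even degree $k\ge4$, placed between two Langevin reservoirs at arbitrary temperatures. This includes the φ⁴ chain of any length $N\ge5$. For every initial state we prove a global large deviation principle for the pair of heat fluxes. Its rate function obeys the Gallavotti–Cohen relation for all fluxes that conserve energy. Out of equilibrium, the limiting cumulant generating function vanishes on the whole Gallavotti–Cohen interval and is not analytic. In particular, the probability of a negative entropy production is not exponentially small.

## 1 Introduction

A *fluctuation relation* (FR) compares the probability that a system sustains a given current for a long time with the probability that it sustains the opposite one. Since [ECM, GC, LS] it has been understood as a symmetry of a rate function; see [CJPS] for a recent account. The symmetry usually follows from a short time-reversal argument. The hard part is the large deviation principle (LDP), especially when the phase space is not compact and the noise acts on few degrees of freedom.

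Oscillators coupled to heat reservoirs are the standard test case. For harmonic networks, Jakšić, Pillet and Shirikyan [JPS] treated the entropy production, and Damak, Hammami and Pillet [DHP] the individual heat fluxes. The latter authors point out that no comparable theory exists for anharmonic systems. There are two regimes.

- If the coupling is at least as stiff as the pinning, the dynamics mixes exponentially [CEHR]. For such chains Rey-Bellet and Thomas [RT] proved a local LDP and a FR, using the compactness of a tilted semigroup.
- If the pinning is stiffer, energy can be trapped in long-lived localized oscillations, called breathers. Hairer and Mattingly [HM] showed that compactness and the spectral gap are then lost. General results, such as [Wu] for fully damped Hamiltonian systems and [Ge] for elliptic diffusions, rest on Lyapunov conditions that force exponential mixing. To our knowledge no LDP for the heat fluxes, even a local one, is available in this regime.

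The second regime contains the φ⁴ chain,
$$H=\sum_{i=1}^N\Big(\frac{p_i^2}2+\frac{\omega_0^2q_i^2}{2}+\frac{\lambda q_i^4}4\Big)+\frac12\sum_{i=1}^{N-1}(q_{i+1}-q_i)^2,\tag{1.1}$$
the usual example of a Hamiltonian lattice that obeys Fourier's law in simulations [LLP]. Let $\Phi(t)=(\Phi_1(t),\Phi_N(t))$ be the heats supplied by reservoirs at its two ends. For this chain, and for pinning of higher degree, we obtain the following results, with no smallness assumption.

- From every initial state, $\Phi(t)/t$ satisfies a global LDP on $\mathbb R^2$. The rate function satisfies the FR on the whole line $\varphi_1+\varphi_N=0$.
- A vanishing current has rate zero, whatever the temperatures. As a result the limiting cumulant generating function has a flat piece and is not analytic. This dynamical phase transition occurs at finite $N$.
- The heat drawn from the hot reservoir satisfies the FR only on a bounded interval, beyond which its rate function has an affine tail.
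- Whenever a nonequilibrium steady state exists, the transition is of first order, and every current between zero and the mean has rate zero.

A rate function with a flat piece of this shape was found by Lefevere, Mariani and Zambotti [LMZ] for a free particle bouncing between thermal walls. There it comes from the heavy tail of an explicit renewal process. Here we must control all high-energy states of an interacting system. We do so by turning the compensator of [HM] into a global change of variables, in which every divergent sequence of states splits the chain into shorter ones. The degree $k=4$ is critical, because heat can still cross the chain at infinite energy. We bound the efficiency of this transport and show that states of finite energy do at least as well.

Section 2 describes the model. Section 3 states the results, and Section 4 gives two examples. All proofs are in Section 5.

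## 2 The model

### 2.1 Setup

> **Notations and conventions.** Inequalities between vectors are componentwise, and $\langle\cdot,\cdot\rangle$ is the inner product of $\mathbb R^2$. We write $f^+=\max(f,0)$, and $f^*$ for the Legendre transform of $f$. A bar over a periodic function denotes its mean. The positive constants $c,C$ may change from line to line.

On $\mathbb R^{2N}\ni x=(p,q)$ let
$$H(x)=\sum_{i=1}^Nh_i(p_i,q_i)-\sum_{i=1}^{N-1}q_iq_{i+1},\qquad h_i(p,q)=\tfrac12p^2+U_i(q).\tag{2.1}$$
Harmonic springs take this form once their diagonal terms are moved into the $U_i$. Throughout the paper we assume:

> **(P)** Each $U_i$ is an even polynomial with leading term $q^k/k$. Either $k=4$ and $N\ge5$, or $k\ge6$ and $N\ge3$.

Adding constants, we take $U_i\ge1$. The letter $b$ denotes a thermostatted site, $1$ or $N$, and $b'$ its neighbor. The other sites are called *inner*. The reservoirs have friction $\gamma>0$ and temperatures $\vartheta_1\ge\vartheta_N>0$. Put
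$$\beta_b=\vartheta_b^{-1},\qquad\beta=(\beta_1,\beta_N),\qquad\Delta=\beta_N-\beta_1\ge0,\qquad\sigma_b=(2\gamma\vartheta_b)^{1/2}.$$
With independent Wiener processes $w_b$, the dynamics is
$$dq_i=p_i\,dt,\qquad dp_i=-\partial_{q_i}H\,dt+\sum_b\delta_{ib}\,(-\gamma p_b\,dt+\sigma_b\,dw_b).\tag{2.2}$$
Gronwall's inequality for $H(p-\sigma w,q)$ gives a global solution for every continuous path $w$. It depends smoothly on $w$ and on the initial state $x$. Its law is $\mathbb P_x$. The same holds when $-\gamma p_b$ is replaced by $+\gamma p_b$, and we denote this *anti-damped* law by $\widetilde{\mathbb P}_x$.

The iterated brackets of $\partial_{p_1}$ with the drift span $\mathbb R^{2N}$ at every point. By Hörmander's theorem, transition probabilities and invariant measures have smooth densities; see [CEHR, Section 3].

### 2.2 Heat fluxes and entropy production

As in [DHP], the heat supplied by reservoir $b$ is the work of its Langevin force,
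$$\Phi_b(t)=\int_0^t\big(\sigma_bp_b\,dw_b+\gamma(\vartheta_b-p_b^2)\,ds\big)=h_b(p_b,q_b)\Big|_0^t-\int_0^tp_bq_{b'}\,ds.\tag{2.3}$$
The last expression defines $\Phi$ as a continuous functional of the path. One has $\Phi_1(t)+\Phi_N(t)=H(x(t))-H(x(0))$. The entropy production is $\mathfrak S(t)=-\langle\beta,\Phi(t)\rangle$.

We need one constant attached to the oscillator $\frac12p^2+\frac14q^4$. In action-angle variables $(\rho,\alpha)$ its energy is $\mathsf h(\rho)=\mathrm{const}\cdot\rho^{4/3}$. Its position $Q(\rho,\alpha)$ is even in $\alpha$ and changes sign under $\alpha\mapsto\alpha+\pi$. Let $\mathsf h(\rho_0)=1$, $\omega=\mathsf h'(\rho_0)$ and $Q(\alpha)=Q(\rho_0,\alpha)$. Let $\Psi$ be the solution of $\omega\Psi'=Q$ with mean zero. Set
$$r=\begin{cases}\gamma\,\overline{\Psi^2}&\text{if }k=4,\\0&\text{if }k\ge6,\end{cases}\qquad f_b(s)=rs(\vartheta_bs-1).\tag{2.4}$$

The following heuristic picture guides the proofs. An oscillator of large amplitude $A$ has frequency of order $A^{k/2-1}$. It shakes the momenta of its neighbors by $A^{2-k/2}$ and otherwise acts on them as a wall. If $k=4$ and the neighbor is thermostatted, this shaking exchanges heat with the reservoir, with cumulant generating function $f_b$ per unit time. In all other cases the wall is insulating.

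## 3 Main results

### 3.1 The limiting cumulant generating function

**Theorem 3.1.** *There is a convex function $g:\mathbb R\to[0,\infty[$ with the following properties.*

1. *For every initial state $x$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb E_x\big[e^{\langle\xi,\Phi(t)\rangle}\big]=\begin{cases}g(\xi_1-\xi_N)&\text{if }\xi<\beta,\\+\infty&\text{if }\xi_b>\beta_b\text{ for some }b.\end{cases}\tag{3.1}$$
2. *$g(-\Delta-s)=g(s)$ for all $s$, and $g(s)/|s|\to\infty$ as $|s|\to\infty$.*
3. *$g$ vanishes on $[-\Delta,0]$. In particular, $g$ is not real analytic if $\vartheta_1\ne\vartheta_N$.*

The difference $\xi_1-\xi_N$ takes every real value in the region $\xi<\beta$, so (3.1) determines $g$.

### 3.2 A global Fluctuation Theorem

Let $J=g^*$. By Theorem 3.1, $J$ is finite, non-negative, convex and superlinear, and
$$J(0)=0,\qquad J(-j)=J(j)+\Delta j.\tag{3.2}$$

**Theorem 3.2.** *For every $x$, under $\mathbb P_x$, the family $\{\Phi(t)/t\}$ satisfies a global LDP with the good convex rate function*
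$$I(\varphi)=\langle\beta,\varphi\rangle+\min_{-\varphi_1\le j\le\varphi_N}J(j),\tag{3.3}$$
*where $\min\emptyset=+\infty$. That is, for every Borel set $F\subset\mathbb R^2$, with interior $\dot F$ and closure $\bar F$,*
$$-\inf_{\dot F}I\le\liminf_{t\to\infty}\frac1t\log\mathbb P_x[\Phi(t)/t\in F]\le\limsup_{t\to\infty}\frac1t\log\mathbb P_x[\Phi(t)/t\in F]\le-\inf_{\bar F}I.$$
*Moreover $I(j,-j)=J(j)<\infty$, and the FR*
$$I(-\varphi)=I(\varphi)-\langle\beta,\varphi\rangle$$
*holds for all $\varphi$ with $\varphi_1+\varphi_N=0$.*

**Corollary 3.3.** *The following hold under every $\mathbb P_x$.*

1. *If $\Delta>0$, then $\mathfrak S(t)/t$ satisfies a global LDP. Its rate function is $J(s/\Delta)$ for $s\ge0$ and $-s$ for $s\le0$. In particular,*
$$\lim_{t\to\infty}\frac1t\log\mathbb P_x[\mathfrak S(t)<0]=0.$$
2. *Let $j_c\in[0,\infty[$ be the largest minimizer of $J(j)-\beta_1j$. Then $\Phi_1(t)/t$ satisfies a global LDP. Its rate function $I_1$ equals $J$ on $]-\infty,j_c]$ and is affine with slope $\beta_1$ on $[j_c,\infty[$. The relation $I_1(-j)=I_1(j)+\Delta j$ holds if and only if $|j|\le j_c$.*

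### 3.3 Steady states

The preceding results do not require an invariant measure. When there is one, they have the following consequences.

**Theorem 3.4.** *Let $\Delta>0$, let $\mu$ be an invariant probability measure, and put $\bar\jmath=\mathbb E_\mu[\Phi_1(1)]$.*

1. *One has $\bar\jmath>0$. Moreover $J=0$ on $[0,\bar\jmath]$, $J(j)=-\Delta j$ on $[-\bar\jmath,0]$, and $g$ is not differentiable at $0$ or at $-\Delta$.*
2. *Under $\mathbb P_\mu$, the lower bound of Theorem 3.2 holds, and so does (3.1) for $0<\xi<\beta$.*
3. *If $k\ge6$, the bond current $-\frac1t\int_0^tp_1q_2\,ds$ satisfies a global LDP under $\mathbb P_\mu$ with rate function $J$. It therefore obeys the FR (3.2) on all of $\mathbb R$.*

**Discussion.** 1. In [DHP] it is asked whether boundary terms limit the validity of the FR beyond the Gaussian setting, as they do for linear systems [vZC, JPS]. Corollary 3.3 shows that they do.

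2\. For a diffusive conductor, the additivity principle of Bodineau and Derrida [BD] predicts that $NJ(0)$ has a strictly positive limit when $\Delta>0$. By (3.2), this prediction is false for the φ⁴ chain if $t\to\infty$ is taken before $N\to\infty$. Our results say nothing about the other order of limits.

3\. The usual derivation of the Green–Kubo formula from the FR [LS] differentiates $g$ twice near equilibrium. By Theorem 3.4, $g$ has a corner at the origin in every nonequilibrium steady state of these chains.

4\. We do not address the existence of a steady state. For $k=4$, our global LDP concerns deterministic initial states, and the stationary statements are limited to Parts 1 and 2 of Theorem 3.4.

## 4 Examples

### 4.1 The φ⁴ chain

Multiplying $(p,q)$ by $\sqrt\lambda$, and the temperatures by $\lambda$, brings (1.1) to the form (2.1). Theorems 3.1 and 3.2 thus hold for $N\ge5$ and every $\lambda>0$, however small. For $\lambda=0$ and $\omega_0>0$, the function $g$ is strictly convex and has a bounded domain [DHP, Proposition 3.2]. Out of equilibrium, the limits $\lambda\to0$ and $t\to\infty$ therefore do not commute.

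In the normalization (2.1), Lemma 5.7 below also gives the bound
$$J(j)\le\frac{(r+j)^2}{4r\vartheta_1}+\frac{(r-j)^2}{4r\vartheta_N},$$
which does not depend on $N$. Numerically, $r\approx0.635\,\gamma$ [HM].

### 4.2 Three oscillators

Take $N=3$, unit springs and pinning $q^k/k$ with $k\ge6$ even. Hairer and Mattingly [HM] proved that this chain has a unique invariant probability measure at all temperatures. All of Theorem 3.4 applies when $\Delta>0$. The stationary bond current satisfies a global LDP and a global FR, and its rate function vanishes on an interval of positive length.

## 5 Proofs

Deleting a non-empty set of inner sites, together with their bonds, breaks the chain into pieces. The two pieces that contain a thermostatted site are called *arms*. An arm has a single reservoir. Hence its Gibbs measure is invariant, and its heat is the increment of its Hamiltonian.

A *segment* is either an arm or the whole chain. Statements about a segment refer to its own phase space, with $b$ running over its thermostatted sites. Sections 2.1 and 2.2 apply to arms as well.

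### 5.1 Irreducibility and time reversal

Let $\theta(p,q)=(-p,q)$. On paths indexed by $[0,t]$ let $(\Theta x)(s)=\theta x(t-s)$. By (2.3), $\Phi(t)\circ\Theta=-\Phi(t)$. The next lemma is standard; the argument for Part 1 is of the type used in [AKSS].

**Lemma 5.1.**

1. *For every segment and compact set $K$ there are $c,M>0$ such that, for all $x\in K$,*
$$\mathbb P_x[x(1)\in dy,\ |\Phi(1)|\le M]\ge c\,1_K(y)\,dy.$$
2. *For an arm, a compact set $K$ and a non-empty open set $B$, one has $\inf_{x\in K,\,\tau\ge2}\mathbb P_x[x(\tau)\in B]>0$.*
3. *For the whole chain on $[0,t]$, and every path functional $F\ge0$,*
$$d\widetilde{\mathbb P}_x=e^{\langle\beta,\Phi(t)\rangle-2\gamma t}\,d\mathbb P_x,\tag{5.1}$$
$$\int\mathbb E_x[F\circ\Theta]\,dx=\int\mathbb E_x\big[e^{\langle\beta,\Phi(t)\rangle}F\big]\,dx.\tag{5.2}$$

**Proof.** (1) Say the sites are $1,\dots,m$, and set $w_N=0$ if $m=N$. Given any smooth function $q_m(\cdot)$, the equations of motion determine successively $q_{m-1},\dots,q_1$ and $w_1$. The state is related to the jet $(q_m,\dots,q_m^{(2m-1)})$ by a triangular polynomial bijection. Hermite interpolation thus gives a smooth control $w^y$ that steers a given $x_0$ to $y$ in unit time and depends smoothly on $y$.

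Fix $y_0$, and let $\mathcal H$ be the span of the partial derivatives of $y\mapsto w^y$ at $y_0$. The derivative of $w\mapsto x(1)$ at $w^{y_0}$ is invertible on $\mathcal H$. Write the Wiener process as $w'+\zeta$, where $\zeta$ is a non-degenerate Gaussian vector in $\mathcal H$ independent of $w'$. Decompose $w^{y_0}=w_0'+\zeta_0$ accordingly.

By the inverse function theorem, for $(x,w')$ near $(x_0,w_0')$ the map $\zeta\mapsto x(1)$ sends a fixed neighborhood of $\zeta_0$ diffeomorphically onto a set containing a fixed neighborhood of $y_0$. Its Jacobian is bounded. The paths involved are bounded, hence so is $\Phi(1)$. Since $w'$ is near $w'_0$ with positive probability, the bound holds near $(x_0,y_0)$. Cover $K\times K$ by finitely many such neighborhoods.

(2) Enlarge $K$ so that it meets $B$ in a set of positive measure and has Gibbs measure at least $3/4$. The stationary process lies in $K$ at two given times with probability at least $1/2$. Apply Part 1 during the first and last units of time.

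(3) Neither process explodes, so (5.1) is Girsanov's formula. For fixed $w$, the map $x(0)\mapsto x(t)$ is a diffeomorphism with Jacobian $e^{-2\gamma t}$. The path $\Theta x$ solves the anti-damped equation driven by the Wiener process $w(t)-w(t-\cdot)$. So the left side of (5.2) equals $e^{2\gamma t}\int\widetilde{\mathbb E}_x[F]\,dx$, and (5.1) concludes. □

### 5.2 Removing the fast forces

For $z=(y,q)\in\mathbb R^2$ put $A=h_i(z)^{1/k}$ and $X_i=y\partial_q-U_i'(q)\partial_y$. For large $A$, the level sets of $h_i$ are closed orbits of $X_i$. Since $U_i$ is even, $q$ has time average zero on them. Hence $X_i\psi=q$ has a unique solution with average zero on each of these orbits, and this solution is odd in $y$. It is the compensator of [HM].

In the variables $(A^{-k/2}y,A^{-1}q)$ and the time $A^{k/2-1}t$, the flow depends smoothly on $1/A$ and tends to that of $y^2/2+q^k/k$. Therefore
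$$|\psi|\le CA^{2-k/2},\qquad|\partial_y\psi|\le CA^{2-k},\qquad|\partial_q\psi|\le CA^{1-k/2}.\tag{5.3}$$
For $k=4$, the rescaled $\psi$ tends to $\Psi(\alpha)$.

For an inner site, let $\psi_i$ be $\psi$ times a fixed smooth function of $h_i/R$ that equals $0$ below $1$ and $1$ above $2$. The bounds (5.3) persist with constants independent of $R$. Fix $R$ so large that $|\partial_y\psi_i|\le1/4$. For thermostatted sites put $\psi_b=0$. Let $\tilde q_i=q-X_i\psi_i$. This function has compact support if $i$ is inner.

On any segment, define coordinates $z_i=(y_i,q_i)$ implicitly by
$$p_i=y_i+G_i,\qquad G_i=\sum_{l\sim i}\psi_l(z_l),$$
where the sum is over the neighbors of $i$. At fixed $q$, the map $y\mapsto p$ is the identity plus a contraction in the maximum norm. So this is a global smooth change of variables. The $G_i$ are bounded, and $\theta$ acts by $y\mapsto-y$.

The inner $y_i$ depend only on the inner $(p_l,q_l)$, so every $G_i$ is $C^1$ in time. With $F_i=\sum_{l\sim i}q_l-\dot G_i$, the equations become
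$$dq_i=(y_i+G_i)\,dt,\qquad dy_i=(-U_i'(q_i)+F_i)\,dt+\sum_b\delta_{ib}\big(-\gamma(y_b+G_b)\,dt+\sigma_b\,dw_b\big),\tag{5.4}$$
and the chain rule gives
$$F_i=\sum_{l\sim i}\big(\tilde q_l-F_l\,\partial_y\psi_l-G_l\,\partial_q\psi_l\big).\tag{5.5}$$

Put $E_b=h_b(z_b)$ and $E=\sum_bE_b$. By the contraction property, (5.5) determines $F$, and
$$\max_i|F_i|\le CE^{1/k}.$$
This bound does not involve the inner sites. The same is true of all the error terms in the rest of this subsection.

Define $W_b(t)=\Phi_b(t)-E_b(t)+E_b(0)$. Since $\frac12+\frac1k\le1-\frac1k$, Itô's formula gives
$$\begin{aligned}dE_b&=\big(-\gamma y_b^2+O(E^{1-1/k})\big)dt+\sigma_by_b\,dw_b,\\ d(y_bq_b)&=\big(y_b^2-q_b^k+O(E^{1-1/k})\big)dt+\sigma_bq_b\,dw_b,\\ dW_b&=-\big(\gamma G_b^2+(\gamma y_b+U_b'(q_b))G_b+y_bF_b\big)dt+\sigma_bG_b\,dw_b.\end{aligned}\tag{5.6}$$
The drift of $W_b$ is $O(E^{1-1/k})$.

A *weight* is a function
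$$V=\exp\sum_b(\kappa_bE_b+a\,y_bq_b)\quad\text{with}\quad0<a<\min_b\gamma\kappa_b(1-\kappa_b\vartheta_b).$$
Weights exist for all choices of $\kappa_b\in\,]0,\beta_b[$. If $V$ is a weight, so is $V^s$ for $0<s\le1+\epsilon$ and some $\epsilon>0$. Define the semigroup
$$P_t^\xi u(x)=\mathbb E_x\big[e^{\langle\xi,W(t)\rangle}u(x(t))\big].$$

**Lemma 5.2.** *For every segment, every weight $V$ and every $\xi$:*

1. *$P_t^\xi V\le e^{Ct}V$, and $P_t^0V\le e^{-t}V+C$.*
2. *For each $\tau>0$, $P_\tau^\xi V/V\to0$ uniformly as $E\to\infty$.*
3. *The variables $e^{\langle\xi,W(\tau)\rangle}V(x(\tau))$ are uniformly integrable over initial states with bounded $E$.*

**Proof.** By (5.6), the drift of $e^{\langle\xi,W\rangle}V$, divided by this process, is
$$-\sum_b\big[(\gamma\kappa_b(1-\kappa_b\vartheta_b)-a)\,y_b^2+a\,q_b^k\big]+O(E^{1-1/k})\le C-cE.$$
Also $(C-cE)V\le C'-V$. Localization and Fatou's lemma give Part 1.

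The drift bound holds uniformly for $V^s$ with $\frac12\le s\le1$, and $\log V\le CE$. Thus, for small $\epsilon$, the process $e^{\langle\xi,W(t)\rangle-Ct}V^{1-\epsilon(\tau-t)}$ is a supermartingale on $[0,\tau]$. Hence $P^\xi_\tau V\le e^{C\tau}V^{1-\epsilon\tau}$, which gives Part 2. Part 3 follows from Part 1 applied to $(1+\epsilon)\xi$ and $V^{1+\epsilon}$. □

The next lemma describes all limits in which inner sites acquire infinite energy. No relation between their energies is assumed.

**Lemma 5.3.** *Consider a sequence of initial states of a segment and a non-empty set $S$ of inner sites. Suppose that $h_i(z_i)\to\infty$ for $i\in S$, and that $z_i$ converges for $i\notin S$. Then, on each interval $[0,\tau]$, the following converge jointly in law.*

- *The coordinates $z_i$ on the arms left by deleting $S$ converge to the corresponding processes for these arms, started from the limiting coordinates.*
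- *If $b'\notin S$, then $W_b$ converges to the functional $W_b$ of the arm containing $b$.*
- *If $b'\in S$, then $W_b$ converges to $\sqrt{2r\vartheta_b}\,B_b(t)-rt$.*

*The limiting arms and the Wiener processes $B_b$ are all independent.*

**Proof.** Drive all processes by the same $w$, and first fix this path. By (5.4), the time derivative of $\sum_bh_b(y_b-\sigma_bw_b,q_b)$ is $O(E)$. So $E$, and hence $F$, are bounded on $[0,\tau]$ uniformly along the sequence. For inner sites,
$$\Big|\frac d{dt}h_i(z_i)\Big|=|U_i'(q_i)G_i+y_iF_i|\le Ch_i(z_i)^{1-1/k}.$$
The amplitudes $h_i(z_i)^{1/k}$ are therefore uniformly Lipschitz in time.

It follows that the $z_i$ with $i\notin S$ are bounded and equicontinuous. For $l\in S$ the amplitude diverges uniformly on $[0,\tau]$, so $\tilde q_l$ and $\nabla\psi_l$ tend to zero uniformly. We claim that
$$\psi_l\to0,\qquad\psi_l^2\to r/\gamma\qquad\text{weak-}*\text{ in }L^\infty([0,\tau]).\tag{5.7}$$
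For $k\ge6$ this follows from (5.3). For $k=4$, let $A$ be the initial amplitude. In the time $At$, the pair $(y_l/A^2,q_l/A)$ solves the equations of the quartic oscillator up to $O(A^{-2})$, and its energy tends uniformly to $1$. On each period it is thus within $o(1)$ of a time translate of the orbit of energy $1$. A period lasts $O(1/A)$ in the original time, so (5.7) follows.

Pass to a subsequence along which the $z_i$, $i\notin S$, converge uniformly and $F,G$ converge weak-$*$. On the arms, equations (5.4) and (5.5) are affine in $(F,G)$ with uniformly convergent coefficients. They pass to the limit, and the terms coming from $S$ disappear. The limits are the equations of the arms, which have unique solutions. Hence the whole sequence converges, for each $w$.

It remains to treat $W_b$, using (5.6) with $G_b=\psi_{b'}$. If $b'\notin S$, the drift integral converges pathwise and the martingale converges in $L^2$. If $b'\in S$, the drift integral tends to $-rt$. By (5.7), the bracket of $\sigma_b\int G_b\,dw_b$ then tends to $2r\vartheta_bt$, and its brackets with $w$ tend to zero. The martingale central limit theorem [EK, Theorem 7.1.4] gives joint convergence with $w$ to independent Wiener processes. The limiting arms are continuous functions of their respective $w_b$, which concludes the proof. □

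### 5.3 Paths that return to a compact set

This subsection uses the classical concatenation argument for Markov additive processes; compare [NN]. For the whole chain, a bounded interval $O$ and a compact set $K$, put
$$m_t^K(O)=\int_K\mathbb P_x[\Phi_1(t)/t\in O,\ x(t)\in K]\,dx,\qquad\mathsf m(O)=\sup_K\limsup_{t\to\infty}\frac1t\log m_t^K(O).$$
Define $J_0(j)=-\inf\{\mathsf m(O):O\ni j\text{ open}\}\ge0$ and
$$g_0(s)=\sup_K\limsup_{t\to\infty}\frac1t\log\int_K\mathbb E_x\big[e^{s\Phi_1(t)};\,x(t)\in K\big]\,dx.$$
On paths from $K$ to $K$, both $\Phi$ and $W$ equal $(\Phi_1,-\Phi_1)+O(1)$. In particular $g_0<\infty$ everywhere, by Lemma 5.2(1).

**Lemma 5.4.**

1. *Let $O'$ be an open set containing $\bar O$, and let $B$ be a bounded Borel set of positive measure. Uniformly for $x$ in compact sets,*
$$\liminf_{t\to\infty}\frac1t\log\mathbb P_x[\Phi_1(t)/t\in O',\ x(t)\in B]\ge\mathsf m(O).$$
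2. *$J_0$ is finite and convex, $J_0(-j)=J_0(j)+\Delta j$, and $g_0=J_0^*$.*

**Proof.** (1) Fix a compact set $K$ containing the initial states, with constants $c,M$ from Lemma 5.1(1). Consider a cycle made of one unit of time followed by a time $t_0$. From any point of $K$, the cycle ends in $K$ with heat $\Phi_1\in t_0O+[-M,M]$ with probability at least $c\,m_{t_0}^K(O)$.

Run $\lfloor(t-1)/(t_0+1)\rfloor$ cycles. The remaining time lies in $[1,t_0+2]$. During it, ask the path to stay in a large compact set and to enter $B$ in the last unit of time, by Lemma 5.1(1). This adds a bounded heat and has probability bounded below. So, for all large $t_0$, the lower limit is at least
$$(t_0+1)^{-1}\log\big(c\,m_{t_0}^K(O)\big).\tag{5.8}$$
Take the upper limit in $t_0$ and then the supremum over $K$.

(2) Convexity follows by applying Part 1 on two consecutive intervals of lengths $at$ and $(1-a)t$. The symmetry follows from (5.2), since $K$ may be taken $\theta$-invariant.

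Given $j$, choose smooth $1$-periodic functions $q_1,q_2$ with $-\int_0^1\dot q_1q_2\,ds=j$. The equations of motion determine periodic $q_3,\dots,q_N,\dot w_1,\dot w_N$. Let $K$ be a ball around the initial point of this trajectory. By continuity of the solution map, $m^K_{t_0}(O)>0$ for every integer $t_0\ge1$ and every open $O\ni j$. By (5.8), $\mathsf m(O')>-\infty$ for every open interval $O'\ni j$. A finite covering shows that $J_0$ is finite somewhere in the closure of $O'$. The domain of $J_0$ is thus dense and convex, hence equal to $\mathbb R$.

The inequality $g_0\ge J_0^*$ is immediate. Conversely, a finite covering shows that the contribution of $|\Phi_1(t)|\le Lt$ to $g_0(s)$ is at most $J_0^*(s)$. The remaining contribution is at most $\max_\pm g_0(s\pm1)-L$. Let $L\to\infty$. □

### 5.4 The growth rate of the tilted semigroup

Fix a weight $V$. For a positive kernel $P$ put $\|P\|=\sup PV/V$, and let $\Lambda(\xi)=\lim_{t\to\infty}\frac1t\log\|P_t^\xi\|$.

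**Proposition 5.5.** *For the whole chain and all $\xi\in\mathbb R^2$,*
$$\Lambda(\xi)\le\max\big(g_0(\xi_1-\xi_N),\ f_1^+(\xi_1)+f_N^+(\xi_N)\big).$$

**Proof.** As in the HVZ theorem for many-body Schrödinger operators, we bound the contribution of infinity by induction over subsystems. For any segment let
$$\Lambda_0=\sup_K\limsup_{t\to\infty}\frac1t\log\int_KP_t^\xi1_K\,dx.$$
For the whole chain $\Lambda_0=g_0(\xi_1-\xi_N)$. For an arm $\Lambda_0\le0$, because $W_b$ is bounded on paths from $K$ to $K$.

*Step 1.* We show that $\Lambda(\xi)\le\max(\Lambda_0,\ell)$ whenever there is $C_0>0$ with
$$\limsup_{x\to\infty}\frac{P_\tau^\xi V(x)}{V(x)}\le C_0e^{\ell\tau}\qquad\text{for all }\tau>0.\tag{5.9}$$
Fix $\tau$ and write $P=P_\tau^\xi$. Choose a compact set $K$ outside which $PV\le2C_0e^{\ell\tau}V$. Write $P=T+R$, where $T$ is the contribution of paths that start in $K$ and stay in a larger compact set $K'$. By Lemma 5.2(3), $\|R\|\le2C_0e^{\ell\tau}$ if $K'$ is large enough.

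The functional $W$ is bounded on the paths that define $T$, and the transition density is continuous. So $T(x,dy)\le C1_{K'}(x)1_{K'}(y)\,dy$, and therefore $\|TP^mT\|\le C\int_{K'}P^m1_{K'}\,dx$. Expanding according to the first and last factor $T$ gives
$$P^n=R^n+\sum_{i+l=n-1}R^iTR^l+\sum_{i+m+l=n-2}R^i\,TP^mT\,R^l.$$
Hence $\Lambda(\xi)\le\max(\Lambda_0,\ell+\tau^{-1}\log2C_0)$. Let $\tau\to\infty$.

*Step 2.* For an arm with one site, $x\to\infty$ means $E\to\infty$. By Lemma 5.2(2) and Step 1, $\Lambda\le0$.

Now take any other segment, and assume that $\Lambda\le f_b^+(\xi_b)$ for all shorter arms. We check (5.9) along a sequence $x\to\infty$. By Lemma 5.2(2) we may assume that $E$ stays bounded. A subsequence then satisfies the hypothesis of Lemma 5.3 for some $S$.

By that lemma and Lemma 5.2(3), $P_\tau^\xi V/V$ converges to a product over $b$. The factor for $b$ is the ratio $P_\tau^\xi V/V$ of its arm. If $b'\in S$, this arm has one site, and there is an additional factor
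$$\mathbb E\exp\big(\xi_b(\sqrt{2r\vartheta_b}B_b(\tau)-r\tau)\big)=e^{\tau f_b(\xi_b)}.$$
In both cases the factor is at most $C_\epsilon e^{\tau(f_b^+(\xi_b)+\epsilon)}$, with $C_\epsilon$ independent of $\tau$. So (5.9) holds for every $\ell>\sum_bf_b^+(\xi_b)$. Step 1 completes the induction for arms and then proves the proposition. □

### 5.5 An insulating breather

Let $i_0=3$ if $k=4$, and $i_0=2$ otherwise. Consider the unbounded, $\theta$-invariant set
$$\mathcal B=\{x:|z_i|\le1\text{ for all }i\ne i_0\}.$$

**Lemma 5.6.** *For every $\delta>0$ there are $\tau>0$ and a bounded set $B$ of positive measure such that, for all large $n$ and all $x\in B$,*
$$\mathbb P_x\big[|\Phi(n\tau)|\le\delta n\tau,\ x(n\tau)\in\mathcal B\big]\ge e^{-\delta n\tau}.$$

**Proof.** Apply Lemma 5.3 with $S=\{i_0\}$. By (P), either $r=0$ or $i_0$ is not adjacent to a thermostatted site. So the limiting heats are the energy increments of two independent arms. They are bounded independently of $\tau$ when the arms start and end in $\{\max|z_i|\le1\}$.

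Together with Lemma 5.1(2), this gives constants $c\in\,]0,1[$ and $M$, *independent of* $\tau\ge2$, with the following property. The kernel
$$T(x,dy)=1_{\mathcal B}(y)\,\mathbb P_x[x(\tau)\in dy,\ |\Phi(\tau)|\le M]$$
satisfies $T(x,\mathcal B)\ge c$ for all $x\in\mathcal B$ outside a compact set $K=\mathcal B\cap\{H\le H_\tau\}$. Normalize $T$ on $\mathcal B\setminus K$ to obtain a Markov chain, and stop this chain when it enters $K$. Let $a_n(x)$ be the probability that it stops at step $n$. There are two cases.

*Case 1: $\sum_na_n<1$ on a subset of $\mathcal B\setminus K$ of positive measure.* Then the chain survives forever with probability at least some $c_1>0$ from each point of a bounded set $B$ of positive measure. Hence $T^n(x,\mathcal B)\ge c_1c^n$ on $B$.

*Case 2: $\sum_na_n=1$ almost everywhere on $\mathcal B\setminus K$.* We create the breather by reversing its decay. Let $D\subset\mathcal B\setminus K$ have unit volume, with $H\ge L$ on $D$. Then
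$$\sum_{m,n\ge1}\int_Da_m(x)\,a_n(\theta x)\,dx=1,$$
so one of the terms is at least $2^{-m-n}$. Each step changes $H$ by at most $2M$. For this term, therefore, $m,n\ge(L-H_\tau)/2M$. Since $T^n(x,K)\ge c^na_n(x)$, formula (5.2), applied to the first $m$ steps, gives
$$\int_KT^{m+n}(x,K)\,dx\ge e^{-|\beta|Mm}\int_{\mathcal B}T^m(x,K)\,T^n(\theta x,K)\,dx\ge\big(\tfrac12ce^{-|\beta|M}\big)^{m+n}.$$
Letting $L\to\infty$, we get $\mathsf m([-M/\tau,M/\tau])\ge-C/\tau$, with $C$ independent of $\tau$. Now apply Lemma 5.4(1) with a bounded set $B\subset\mathcal B$ of positive measure.

In both cases the heat and the exponential cost per unit time are $O(1/\tau)$. Take $\tau$ large. □

### 5.6 A conducting state of the quartic chain

**Lemma 5.7.** *If $k=4$, then for all $j\in\mathbb R$,*
$$J_0(j)\le J_\infty(j):=\frac{(r+j)^2}{4r\vartheta_1}+\frac{(r-j)^2}{4r\vartheta_N}.$$

**Proof.** We let all inner sites oscillate in phase with a large amplitude of order $1/\eta$. The current is carried by small differences between their phases.

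*Step 1: a periodic orbit.* Write $U_i=q^4/4+a_iq^2/2+\mathrm{const}$. For inner $i$, let $(\rho_i,\alpha_i)$ be the action-angle variables of $(\eta^2p_i,\eta q_i)$. With $Q_i=Q(\rho_i,\alpha_i)$, put
$$\mathcal P=\frac12\sum_{i=2}^{N-1}a_iQ_i^2-\sum_{i=2}^{N-2}Q_iQ_{i+1}.$$
In this proof, terms in braces are present only when $i=b'$. The equations of the inner sites are
$$\begin{aligned}\dot\rho_i&=-\eta\,\partial_{\alpha_i}\mathcal P+\{\eta^2q_b\,\partial_\alpha Q(\rho_i,\alpha_i)\},\\ \dot\alpha_i&=\eta^{-1}\mathsf h'(\rho_i)+\eta\,\partial_{\rho_i}\mathcal P-\{\eta^2q_b\,\partial_\rho Q(\rho_i,\alpha_i)\}.\end{aligned}\tag{5.10}$$

First drop the braces and argue as in the anti-continuous limit of MacKay and Aubry [MA]. In the time $t/\eta$ the system depends smoothly on $\eta^2$. Start from $\alpha=0$, and require all $\alpha_i$ to equal $\pi$ at time $t/\eta=\pi/\omega$. Since $\mathsf h''>0$, the implicit function theorem solves this for initial actions $\rho_0+O(\eta^2)$.

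The system is reversible under $(\alpha,t)\mapsto(-\alpha,-t)$, so this solution $(\rho^\circ,\alpha^\circ)$ is $2\pi$-periodic in the phase $\phi=\omega t/\eta$. Moreover $\rho_i^\circ-\rho_0$ is even in $\phi$, $\alpha_i^\circ-\phi$ is odd, and both are $O(\eta^2)$. Consequently
$$\omega\,\partial_\alpha Q(\rho_{b'}^\circ,\alpha_{b'}^\circ)=\omega Q'(\phi)+\eta^2S_b^\eta(\phi),$$
where $S_b^\eta$ is periodic, odd, and bounded uniformly in $\eta$. From now on $\phi=\phi_0+\omega t/\eta$, with $\phi_0$ arbitrary.

*Step 2: coordinates near the orbit.* Below, $Q$, $\Psi$ and the derivatives of $Q$ and $\mathcal P$ are evaluated with all actions equal to $\rho_0$ and all angles equal to $\phi$. Put $m=\mathsf h''(\rho_0)/\omega>0$. Let $Y$ be the solution of $\omega Y'=mQ-\partial_\rho Q$ with mean zero. Let $d_0$ be the mean of $\Psi^2/2+\Psi Y/m$. Introduce the time-dependent coordinates $\zeta=((\hat p_b,q_b)_b,u,v)$ by
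$$p_b=\hat p_b+\Psi,\qquad\rho_i=\rho_i^\circ+\eta^3\iota_i,\qquad\alpha_i=\alpha_i^\circ+\eta^3\nu_i,$$
$$\omega\iota_i=\eta u_i+\big\{q_bQ-\eta(\hat p_b\Psi+\tfrac12\Psi^2-d_0)\big\},\qquad\nu_i=v_i+\{q_bY\}.$$
On any given ball in $\zeta$ these are valid coordinates for small $\eta$. All error terms below are uniform on such balls.

Since $q_{b'}=\eta^{-1}Q+O(\eta)$ and $\dot\Psi=\eta^{-1}Q$,
$$\dot q_b=\hat p_b+\Psi,\qquad d\hat p_b=\big(-U_b'(q_b)-\gamma(\hat p_b+\Psi)+O(\eta)\big)dt+\sigma_b\,dw_b.$$
Put $Z_b=\Phi_b-h_b(\hat p_b,q_b)|_0^t$. Itô's formula gives $dZ_b=\Psi\,d\hat p_b+O(\eta)\,dt$.

Let $\mathcal N_i=\omega\sum_l(\nu_l\,\partial_{\alpha_l}+\iota_l\,\partial_{\rho_l})\partial_{\alpha_i}\mathcal P$. Taylor expansion of (5.10) yields
$$\omega\dot\iota_i=-\eta\mathcal N_i+\{\eta^{-1}\omega q_bQ'+\eta q_bS_b^\eta\}+O(\eta^2),\qquad\dot\nu_i=\eta^{-1}\big(m\omega\iota_i-\{q_b\partial_\rho Q\}\big)+O(\eta).$$
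We also have the exact identity
$$d\big(q_bQ-\eta\hat p_b\Psi-\tfrac12\eta\Psi^2\big)=\eta^{-1}\omega q_bQ'\,dt-\eta\Psi\,d\hat p_b.$$
By this identity and the definition of $Y$, the singular terms cancel:
$$\begin{aligned}du_i&=-\mathcal N_i\,dt+\{\Psi\,d\hat p_b+q_bS_b^\eta\,dt\}+O(\eta)\,dt,\\ \dot v_i&=mu_i-\big\{m(\hat p_b\Psi+\tfrac12\Psi^2-d_0)+(\hat p_b+\Psi)Y\big\}+O(\eta).\end{aligned}$$

*Step 3: averaging.* We average the drifts over $\phi$ at fixed $\zeta$. The brace in $\dot v_i$ has mean zero by the choice of $d_0$, and $S_b^\eta$ has mean zero because it is odd. The second derivatives of $\mathcal P$ are $\pi$-periodic, whereas $Q$ and $Y$ change sign under a shift by $\pi$. So the terms of $\mathcal N_i$ that contain $q_b$ have mean zero. Finally, integration by parts shows that the mean of the matrix $(\partial_{\alpha_i}\partial_{\alpha_l}\mathcal P)$ is $\overline{Q'^2}\,\mathsf D$, where $\mathsf D\ge0$ is the graph Laplacian of the path $\{2,\dots,N-1\}$.

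The averaged system thus consists of two one-site arms $(\hat p_b,q_b)$ and, independently of them, the linear system
$$du=-\omega\,\overline{Q'^2}\,\mathsf Dv\,dt+\sum_b\mathbf e_{b'}\,dZ_b,\qquad dv=mu\,dt,\qquad Z_b=\sqrt{2r\vartheta_b}\,B_b-rt,\tag{5.11}$$
where the $\mathbf e_i$ are the coordinate vectors.

We claim that $(\zeta,Z)$ converges in law to this system on bounded time intervals. This holds along any sequence $\eta\to0$ with convergent $\zeta(0)$ and arbitrary $\phi_0$. Indeed, the noise enters additively through the Gaussian processes $w_b$ and $\int\Psi\,dw_b$. They converge in law to independent Brownian motions, and by Skorokhod's representation we may assume that they converge uniformly. Up to $O(\eta)$, the drift is a polynomial in $\zeta$ whose coefficients are bounded and converge weak-$*$ to their means. Until they leave a given ball, the solutions are therefore equicontinuous, and every limit solves the averaged system. That system has a unique global solution, which proves the claim.

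*Step 4: the cost of a current.* In (5.11), shift the $B_b$ so that $Z_1$ and $Z_N$ have drifts $j$ and $-j$. On the event $|Z(\tau)/\tau-(j,-j)|<\delta$, the density of the original law with respect to the shifted law is at least $e^{-\tau(J_\infty(j)+C\delta)}$.

Since $\mathbf e_2-\mathbf e_{N-1}$ lies in the range of $\mathsf D$, a translation of $v$ removes the new constant drift. What remains is a free harmonic chain with white noise at its ends. It is controllable, and its free evolution grows at most linearly. Hence $(u,v)(\tau)$ is a non-degenerate Gaussian vector whose covariance is polynomially bounded in $\tau$.

The exponent in its density is the least control energy needed to join the initial and final points. For points in a bounded set, this energy is bounded uniformly in $\tau\ge2$: steer to the equilibrium in unit time, wait there, and steer to the target in unit time. So any fixed small ball is reached at time $\tau$ with shifted probability at least $c\tau^{-C}$. The event $|Z(\tau)/\tau-(j,-j)|\ge\delta$ has exponentially small shifted probability.

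Using Lemma 5.1(2) for the two arms, we find a $\tau$ such that, for the averaged system and all $|\zeta(0)|\le1$,
$$\mathbb P\big[|\zeta(\tau)|<1,\ |\Phi_1(\tau)/\tau-j|<2\delta\big]\ge2e^{-\tau(J_\infty(j)+C\delta)}.$$
Here $C$ does not depend on $\delta$. The event is open. By Step 3, the same bound without the factor $2$ holds for the true dynamics at some fixed small $\eta$, for all $|\zeta(0)|\le1$ and all $\phi_0$.

For this $\eta$, the states with $|\zeta|\le1$ for some phase form a compact set. Iterating the bound by the Markov property gives $\mathsf m(]j-2\delta,j+2\delta[)\ge-J_\infty(j)-C\delta$. Let $\delta\to0$. □

### 5.7 Storing energy at the ends

**Lemma 5.8.** *Let $\chi\in\,]0,\infty[^2$ and $\delta>0$. There are times $s_t=O(\log t)$ such that*
$$\liminf_{t\to\infty}\frac1t\log\inf_{x\in\mathcal B}\mathbb P_x\big[|\Phi(s_t)/t-\chi|\le\delta\big]\ge-\langle\beta,\chi\rangle-|\beta|\delta.$$

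**Proof.** Let $L$ be a large constant. From $\mathcal B$, the process reaches the set $\{\max_b|E_b/L-\chi_b|<\delta/4\}$ in unit time, with bounded heat and with probability bounded below. For large $H(x)$ this follows from Lemma 5.3 and from Lemma 5.1(1) for the arms. On the remaining compact part of $\mathcal B$ it follows from Lemma 5.1(1) for the whole chain.

Start from this set and use the anti-damped law, with Wiener processes $\tilde w_b$. Equations (5.6) hold with the sign of the friction reversed in the first line, and the drift of $W_b$ is still $O(E^{1-1/k})$. Put $\lambda=2k\gamma/(k+2)$ and $\hat E_b=E_b-(\lambda/k)y_bq_b$. Then $\hat E_b-E_b=O(E^{1-1/k})$. Since $\gamma-\lambda/k=\lambda/2$,
$$d\hat E_b=\big(\lambda\hat E_b+O(E^{1-1/k})\big)ds+O(E^{1/2})\,d\tilde w_b.\tag{5.12}$$

Choose $C_0$ with $E\le2(\hat E_1+\hat E_N+C_0)$, and let $n(s)=e^{-\lambda s}\,\widetilde{\mathbb E}[\hat E_1(s)+\hat E_N(s)+C_0]$. Jensen's inequality gives $n'\le Ce^{-\lambda s/k}n^{1-1/k}$. Hence $\widetilde{\mathbb E}[E(s)]\le CLe^{\lambda s}$, with $C$ independent of $L$. Inserting this bound in (5.12) and in the equation for $W_b$, we obtain
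$$\widetilde{\mathbb E}\,\big|e^{-\lambda s}\hat E_b(s)-\hat E_b(0)\big|\le CL^{1-1/k},\qquad\widetilde{\mathbb E}\,|W_b(s)|\le C(Le^{\lambda s})^{1-1/k}.$$

For $s=\lambda^{-1}\log(t/L)$, it follows that
$$\widetilde{\mathbb E}\,|\Phi_b(s)/t-E_b(0)/L|\le CL^{-1/k}+o(1)\qquad(t\to\infty).$$
If $L$ is large, then $|\Phi(s)/t-\chi|\le\delta/2$ with anti-damped probability at least $1/2$ for large $t$. Formula (5.1) gives the result with $s_t=1+s$. □

### 5.8 Proof of Theorems 3.1 and 3.2 and of Corollary 3.3

Define
$$g=\max(g_0,0),\qquad J(j)=\inf_{0<a<1}aJ_0(j/a).$$
By Lemma 5.4(2), $J$ is finite and convex, and $J^*=\sup_{0<a<1}ag_0=g$. Hence $J=g^*$, and $g$ is superlinear. The symmetry of $J_0$ gives $g(-\Delta-s)=g(s)$. Since $g_0(0)\le0$, the non-negative convex function $g$ vanishes at $0$, at $-\Delta$, and between these points. This proves Parts 2 and 3 of Theorem 3.1, and also (3.2).

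By (3.2), the function (3.3) can be written as
$$I(\varphi)=\min\big\{J(j)+\langle\beta,\chi\rangle:\ \varphi=(j,-j)+\chi,\ \chi\ge0\big\}.\tag{5.13}$$
It is convex and lower semicontinuous. Its transform $I^*(\xi)$ equals $g(\xi_1-\xi_N)$ for $\xi\le\beta$, and $+\infty$ otherwise. Also $I(j,-j)=J(j)$, so the FR follows from (3.2).

*Lower bound.* It suffices to consider a neighborhood of $(j,-j)+\chi$ with $\chi>0$. Fix $a\in\,]0,1[$ and a small $\delta$. Take $\tau$ and $B$ from Lemma 5.6, and $s_t$ from Lemma 5.8. Write $t=t_1+n\tau+s_t$ with $n=\lfloor(1-a)t/\tau\rfloor$, so that $t_1/t\to a$. We prescribe three successive events.

1. During the time $t_1$, the mean flux is within $\delta$ of $(j,-j)/a$ and the path ends in $B$ (Lemma 5.4).
2. During the time $n\tau$, the heat is at most $\delta n\tau$ in norm and the path ends in $\mathcal B$ (Lemma 5.6).
3. During the time $s_t$, the heat is within $\delta t$ of $\chi t$ (Lemma 5.8).

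On their intersection, $\Phi(t)/t$ is within $3\delta+o(1)$ of $(j,-j)+\chi$. By the Markov property, its exponential cost is at most $aJ_0(j/a)+\langle\beta,\chi\rangle+C\delta$. Let $\delta\to0$ and optimize over $a$, $j$ and $\chi$. By (5.13), this is the lower bound of Theorem 3.2.

*Upper bound.* Fix $\xi<\beta$ and put $s=\xi_1-\xi_N$. We first find $\lambda\ge0$ such that
$$f_1^+(\xi_1+\lambda)+f_N^+(\xi_N+\lambda)\le g(s).\tag{5.14}$$
If $k\ge6$, take $\lambda=0$. If $k=4$, let $u_b=\vartheta_b(\xi_b+\lambda)$, so that $f_b(\xi_b+\lambda)=r\beta_bu_b(u_b-1)$. Increase $\lambda$ from $0$ until $\max_bu_b=1$. If both $u_b$ then lie in $[0,1]$, the left side of (5.14) vanishes.

Otherwise, increase $\lambda$ further until $u_1+u_N=1$. Now one $u_b$ exceeds $1$ and the other is negative, so both $f_b$ are positive. With $j=r(2u_1-1)=-r(2u_N-1)$, direct substitution and Lemma 5.7 give
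$$f_1(\xi_1+\lambda)+f_N(\xi_N+\lambda)=sj-J_\infty(j)\le sj-J_0(j)\le g(s).$$
This proves (5.14). By Proposition 5.5, $\Lambda(\xi')\le g(s)$ for $\xi'=\xi+(\lambda,\lambda)$ and every weight.

The $G_i$ are bounded and the coupling is quadratic, so $H\ge(1-\epsilon)E-C_\epsilon$ for every $\epsilon\in\,]0,1[$. For a fixed initial state, energy conservation then gives $W_1(t)+W_N(t)\ge-\epsilon E(t)-C$. Therefore
$$\langle\xi,\Phi(t)\rangle\le\langle\xi',W(t)\rangle+\sum_b(\xi_b+\lambda\epsilon)E_b(t)+C.$$
Choose $\epsilon$ small, and a weight with $\kappa_b>\xi_b+\lambda\epsilon$. Then $\mathbb E_x[e^{\langle\xi,\Phi(t)\rangle}]\le CP_t^{\xi'}V(x)$, and hence
$$\limsup_{t\to\infty}\frac1t\log\mathbb E_x\big[e^{\langle\xi,\Phi(t)\rangle}\big]\le g(\xi_1-\xi_N)\qquad(\xi<\beta).\tag{5.15}$$

The region $\xi<\beta$ is a neighborhood of $0$, so the family $\Phi(t)/t$ is exponentially tight. The exponential Chebyshev inequality [DZ, Theorem 4.5.3] gives the upper bound with the good rate function
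$$\sup_{\xi<\beta}\big(\langle\xi,\varphi\rangle-I^*(\xi)\big)=I(\varphi).$$
This proves Theorem 3.2. Its lower bound shows that the lower limit in (3.1) is at least $I^*(\xi)$. Together with (5.15), this completes the proof of Theorem 3.1.

*The corollary.* By the contraction principle and (3.3), the rate function of $\mathfrak S(t)/t$ is
$$-s+\inf\{J(j):\Delta j\le-s\}.$$
For $s\le0$ the infimum is $J(0)=0$. For $s\ge0$ it is $J(-s/\Delta)=J(s/\Delta)+s$. This is Part 1.

Similarly, (5.13) gives $I_1(j)=\beta_1j+\min_{j'\le j}(J(j')-\beta_1j')$. This equals $J(j)$ for $j\le j_c$. For $j>j_c$ it is affine and strictly smaller than $J(j)$. Part 2 now follows from (3.2). □

### 5.9 Proof of Theorem 3.4

For every weight $V$, Lemma 5.2(1) and invariance give
$$\int\min(V,n)\,d\mu\le\int\min(e^{-t}V+C,n)\,d\mu.$$
Letting $t\to\infty$ and then $n\to\infty$ shows that $V$ is $\mu$-integrable. Hence so is $\Phi(t)$. By Lemma 5.1(1), $\mu$ has a positive density $\varrho$ and is the only invariant probability measure, also for the process sampled at integer times. In particular it is ergodic.

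(1) Since $(H(x(n))-H(x(0)))/n\to0$ in probability, the ergodic theorem gives $\Phi(n)/n\to(\bar\jmath,-\bar\jmath)$. This holds $\mathbb P_x$-almost surely for almost every $x$. The upper bound of Theorem 3.2 then forces $J(\bar\jmath)=0$, and (3.2) gives $\bar\jmath\ge0$.

Strict positivity is in the spirit of [EPR]. Put $f=\varrho\circ\theta$. By (5.2),
$$M_t=e^{\langle\beta,\Phi(t)\rangle}f(x(t))/f(x(0))$$
has mean $1$ under $\mathbb P_\mu$. So the stationary increment $\log f(x(t))-\log f(x(0))$ has an integrable positive part. Its Birkhoff averages telescope and tend to zero in probability, so its mean is zero. Thus $\mathbb E_\mu[\log M_t]=-t\Delta\bar\jmath$.

If $\bar\jmath=0$, Jensen's inequality forces $M_t=1$ for all $t$. The martingale part of $\log M_t$ then gives $\partial_{p_b}\log f=-\beta_bp_b$. Its drift gives $X_H\log f=0$, where $X_H$ is the Hamiltonian vector field. So $\log f+\beta_1H$ is annihilated by $\partial_{p_1}$, by $X_H$ and by all their brackets, and is therefore constant. This implies $\beta_1=\beta_N$, a contradiction.

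Hence $\bar\jmath>0$. The statements about $J$ follow from convexity and (3.2). The subdifferential of $g$ at $0$ contains $[0,\bar\jmath]$, and the corner at $-\Delta$ follows by symmetry.

(2) The lower bounds pass from $\mathbb P_x$ to $\mathbb P_\mu$ by Fatou's lemma. For $0<\xi<\beta$, take a weight with $\kappa_b>\xi_b$. Then
$$\mathbb E_\mu\big[e^{\langle\xi,\Phi(t)\rangle}\big]\le C\|P_t^\xi\|\int V\,d\mu.$$
Here $f_b^+(\xi_b)=0$, so Proposition 5.5 gives the matching upper bound.

(3) By (2.3) and the boundedness of $G_1$,
$$-\int_0^tp_1q_2\,ds=W_1(t)+O\big(E(0)^{1/2}+E(t)^{1/2}\big).$$
Choose a weight $V$ such that $V^2$ is also a weight. For every real $s$, the exponential moment of order $s$ of this integral is at most $C\|P_t^{(s,0)}\|\int V^2\,d\mu$. Since $r=0$, Proposition 5.5 bounds its growth rate by $g(s)$. This gives the upper bound with rate function $J$.

For the lower bound, use only the first two of the three events in Section 5.8. The path then ends in $\mathcal B$, so the integral equals $\Phi_1(t)+O(1)$ for each fixed initial state. Fatou's lemma concludes the proof. □
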